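\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title[Smooth modules: a short proof]
{A short proof of the classification of simple smooth modules over the superconformal current algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

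\begin{abstract}
Liu, Pei, Xia and Zhao proved that a simple smooth module of nonzero level over the superconformal current algebra is either induced or a tensor product of a super Virasoro module and a Heisenberg-Clifford module. We derive their theorem from one elementary lemma on induced modules, without the structure theory of Verma modules and without any earlier classification. The same lemma gives their theorem at level zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The superconformal current algebra $\g$ of Kac and Todorov \cite{KT} combines the super Virasoro algebra $\s$ with the Heisenberg-Clifford algebra $\hc$. A $\g$-module is smooth if each of its vectors is killed by all generators of large enough index. On a smooth module of nonzero level, the Sugawara construction turns the action of $\g$ into commuting actions of $\s$ and $\hc$. The classification problem is to decide when a simple module splits accordingly as a tensor product, and to describe it when it does not.

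Mazorchuk and Zhao \cite{MZ} classified the simple smooth Virasoro modules, and their method was carried over to $\s$ in \cite{LPX}. It is still being adapted to other algebras, see for instance \cite{CLY,WY}. Tan, Yao and Zhao \cite{TYZ} treated the Heisenberg-Virasoro algebras at nonzero level. Building on \cite{LPX,TYZ}, Liu, Pei, Xia and Zhao \cite{LPXZ} obtained the two theorems below. Our purpose is to give a short proof of the first, in the precise form of \cite[Theorem 4.8]{LPXZ}, where two numerical invariants select the case. The second takes only a few more lines. The notation is explained in Section 2.

\medskip
\noindent{\bf Main theorem 1} (Theorem \ref{mainthm})
{\it Every simple smooth $\g$-module of central charge $(c,z)$ and level $\ell\ne0$ is isomorphic to one of the following:

{\rm(i)} $H(z)^{\g}$, with $H$ a simple smooth $\hc$-module;

{\rm(ii)} $\Ind_{\g^{(0,-q)}}^{\g}V$, with $q\in\bZ_+$ and $V$ a simple smooth $\g^{(0,-q)}$-module;

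{\rm(iii)} $U^{\g}\otimes H(z)^{\g}$, with $U$ and $H$ simple smooth modules over $\s$ and $\hc$ respectively.}

\medskip
\noindent{\bf Main theorem 2} (Theorem \ref{MT})
{\it Consider a simple smooth $\g$-module of central charge $(c,z)$ and level $0$ on which $H_0$ acts by $d$. If $d+(n+1)z\neq0$ for all $n\in\bZ^*$, then it is induced from a simple $\g^{(0,-q)}$-module for some $q\in\bN$.}
\medskip

The proof of Main theorem 1 in \cite{LPXZ} uses Astashkevich's description \cite{A} of the maximal submodules of Verma modules over $\s$, the existence of simple Verma modules at every central charge, the proof of the simplicity theorem of \cite{LPX}, and results on simple modules over the fermion algebra. We need none of these, for three reasons.

First, after a shift of the grading of $\hc$, the subalgebra $\g^{(0,-q)}$ is just the nonnegative part of $\g$, and each negative component has dimension at most one. One statement, Lemma \ref{key}, then covers every induction that occurs, whether for $\hc$, for $\s$, or for $\g$ at level zero. Second, that lemma is proved by computing a single coefficient, with no total order on monomials, and the same computation replaces the appeal to simple Verma modules. Third, in the highest weight case an eigenspace is visibly a simple $\hc$-module, so the submodules of Verma modules play no role.

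Several ideas are taken from earlier work. The commuting copy of $\s$, the invariants, the division into cases, and the use of Schur's lemma to find an eigenvector come from \cite{TYZ,LPXZ}. Lemma \ref{key}(a) is a streamlined and more general form of the argument in \cite[Section 2]{MZ}, which already compares monomials by depth and length. Lemma \ref{key}(b) adds the classical device of keeping the top power of $L_0$, familiar from the leading term of the Kac determinant \cite{KR}. Proposition \ref{tensor} is known \cite{LZ,XL,LPXZ}, and we include a direct proof. Beyond textbook algebra, we quote only the Sugawara construction, which is needed to state the theorem.

Section 2 fixes notation and proves the lemma. Section 3 contains the tensor product criterion. Sections 4 and 5 deal with nonzero level and level zero. The applications to Whittaker modules in \cite[Section 6]{LPXZ} are not revisited.

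We write $\bN$, $\bZ_+$ and $\bZ^*$ for the nonnegative, positive and nonzero integers. The ground field is $\bC$, modules and submodules are $\bZ_2$-graded, and $U(\fa)$ is the enveloping algebra of $\fa$.

\section{Notations and preliminaries}

\subsection{The algebra and its gradings}

\begin{defi}[\cite{KT,LPXZ}]\label{D1}
The Lie superalgebra $\g$ has even basis vectors $L_m,H_m$ $(m\in\bZ)$ and $\cc_1,\cc_2,\cc_3$, and odd basis vectors $G_p,F_p$ $(p\in\bZ+\frac12)$. The $\cc_i$ are central, $[H_m,F_p]=0$, and
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac1{12}(m^3-m)\delta_{m+n,0}\cc_1,\\
[G_p,G_r]=2L_{p+r}+\tfrac13(p^2-\tfrac14)\delta_{p+r,0}\cc_1,\qquad
[L_m,G_p]=(\tfrac m2-p)G_{m+p},\\
[L_m,H_n]=-nH_{m+n}+(m^2+m)\delta_{m+n,0}\cc_2,\qquad
[H_m,G_p]=mF_{m+p},\\
[G_p,F_r]=H_{p+r}+(2p+1)\delta_{p+r,0}\cc_2,\qquad
[L_m,F_p]=-(\tfrac m2+p)F_{m+p},\\
[H_m,H_n]=m\delta_{m+n,0}\cc_3,\qquad [F_p,F_r]=\delta_{p+r,0}\cc_3.
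\end{gather*}
\end{defi}

Put $(A_j,B_j)=(L_j,H_j)$ for $j\in\bZ$ and $(A_j,B_j)=(G_j,F_j)$ for $j\in\bZ+\frac12$. For $q\in\bN$ we have the subalgebras
\begin{gather*}
\s=\spn\{A_j,\cc_1\},\qquad \hc=\spn\{B_j,\cc_3\},\qquad \s^{\pm}=\spn\{A_j\mid \pm j>0\},\\
\s^{(0)}=\spn\{A_j,\cc_1\mid j\ge0\},\qquad \hc^{(-q)}=\spn\{B_j,\cc_3\mid j\ge-q\},\\
\g^{(0,-q)}=\s^{(0)}+\hc^{(-q)}+\bC\cc_2.
\end{gather*}

\begin{defi}
Let $q\in\bN$ and $\theta=q+\frac14$. The $q$-grading of $\g$ is given by
\[
\deg A_j=j,\quad \deg B_j=j+\theta,\quad \deg\cc_1=0,\quad \deg\cc_2=\theta,\quad \deg\cc_3=2\theta.
\]
\end{defi}

All the relations of Definition \ref{D1} are homogeneous for this grading. The nonnegative parts of $\g$, $\s$ and $\hc$ are $\g^{(0,-q)}$, $\s^{(0)}$ and $\hc^{(-q)}$. Because of the summand $\frac14$, no $A_i$ has the same degree as a $B_j$, so every negative component has dimension at most one.

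\subsection{Smooth modules}

A module over one of these algebras is \emph{smooth} if each vector is killed by the generators $A_j,B_j$ of that algebra for all large $j$. In any module the vectors with this property form a submodule. A module has \emph{central charge} $(c,z)$ and \emph{level} $\ell$ if $\cc_1,\cc_2,\cc_3$ act by $c,z,\ell$. The set of vectors of $M$ killed by a set $X$ of operators is denoted by $\Ann_M(X)$.

We use Schur's lemma in Dixmier's form: an even endomorphism of a simple module of at most countable dimension is a scalar. In particular, the central elements $\cc_1,\cc_2,\cc_3,H_0$ act by scalars on every simple $\g$-module.

An $\s$-module $U$ becomes a $\g$-module $U^{\g}$ if $\hc$ and $\cc_2$ act by zero. For $\hc$-modules we recall the Sugawara construction \cite[Section 4]{KT}. Let $H$ be a smooth $\hc$-module of level $\ell\ne0$, and let $z\in\bC$. Then the action of $\hc$ extends to a $\g$-module structure $H(z)^{\g}$, in which $\cc_2$ acts by $z$ and each $x\in\s$ acts by the operator $\bar x$ given by $\bar\cc_1=\frac32-\frac{12z^2}{\ell}$ and
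\begin{equation}\label{sug}
\begin{aligned}
\bar L_n&=\frac1{2\ell}\sum_{m\in\bZ}{:}H_mH_{n-m}{:}
-\frac1{2\ell}\sum_{r\in\bZ+\frac12}(r+\tfrac12)\,{:}F_rF_{n-r}{:}
+\frac{(n+1)z}{\ell}H_n,\\
\bar G_p&=\frac1\ell\sum_{m\in\bZ}H_mF_{p-m}+\frac{(2p+1)z}{\ell}F_p.
\end{aligned}
\end{equation}
Normal ordering moves the factor of larger index to the right, with a sign when two odd factors are exchanged. The sums are therefore finite on each vector, and this is all that the construction requires of $H$. (In \cite[(3.1)]{LPXZ} the terms linear in $z$ are printed with the opposite sign. The sign above is the one that gives $[\bar L_n,H_{-n}]=nH_0+(n^2+n)z$.)

\subsection{Induced modules}

\begin{lemm}\label{key}
Let $\fa=\bigoplus_{i\in\frac14\bZ}\fa_i$ be a graded Lie superalgebra with $\dim\fa_{-i}\le1$ for all $i>0$. Let $k\ge 0$, and let $V$ be an $\fa_{\ge0}$-submodule of an $\fa$-module $M$ with $\fa_{>k}V=0$. Assume one of the following.
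\begin{itemize}
\item[\rm(a)] $k>0$, and for all $i>0$ and $0\ne x\in\fa_{-i}$ there is an even or odd $y\in\fa_{k+i}$ such that $[y,x]$ is injective on $V$.
\item[\rm(b)] $k=0$, $\fa=\s$, $\cc_1$ acts on $V$ by a scalar, and $L_0$ has no eigenvector in $V$.
\end{itemize}
Then the natural map $\Ind_{\fa_{\ge0}}^{\fa}V=U(\fa_{<0})\otimes V\to M$ is injective.
\end{lemm}

\begin{proof}
Fix an ordered homogeneous basis of $\fa_{<0}$. A PBW monomial $u=u_1\cdots u_s$ in this basis has \emph{length} $s$ and \emph{depth} $-\deg u\in\frac14\bN$. The depth of a nonzero vector $\xi=\sum_u u\otimes v_u$ is the largest depth of a monomial $u$ with $v_u\ne0$. Suppose that the kernel, which is an $\fa$-submodule, is nonzero. Choose a nonzero $\xi$ in it of least depth $D$. Then $D>0$, since $V\subseteq M$.

In case (a), call $u$ \emph{leading} if it has depth $D$ and $v_u\neq0$. In case (b), the $v_u$ generate a finitely generated torsion-free, hence free, $\bC[L_0]$-module. Fix a basis of it, so that its elements have a degree in $L_0$. Let $e$ be the largest degree of a $v_u$ with $u$ of depth $D$, and call $u$ \emph{leading} if it has depth $D$ and $v_u$ has degree $e$.

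Let $w$ be any leading monomial of greatest length. Let $x\in\fa_{-i}$ be any factor of $w$, let $\mu\ge1$ be its multiplicity, and let $w'$ be $w$ with one copy of $x$ deleted. Choose $y$ as in (a), or put $y=A_i$ in case (b). Moving $y$ to the right gives
\begin{equation}\label{move}
y\cdot(u_1\cdots u_s\otimes v)=\sum_{J\subseteq\{1,\dots,s\}}\pm\,u_{J^c}\,y_J\cdot(1\otimes v).
\end{equation}
Here $y_J=[\cdots[y,u_{j_1}],\dots,u_{j_r}]$ for $J=\{j_1<\dots<j_r\}$, and $u_{J^c}$ is the PBW monomial formed by the other factors. If the factors indexed by $J$ have total depth $m$, then $y_J\in\fa_{k+i-m}$. So, for $u$ of depth $D'$, there are four types of terms.
\begin{enumerate}
\item If $m<i$, the term is zero.
\item If $m=i$, it is $\pm u_{J^c}\otimes y_Jv$, and $u_{J^c}$ has depth $D'-i$.
\item If $i<m\le k+i$, it has the same form, with depth less than $D'-i$.
\item If $m>k+i$, it is a linear combination of vectors $\tilde u\otimes v$ with $\tilde u$ of depth $D'-i-k$.
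\end{enumerate}
Thus $y\xi$ involves only monomials of depth at most $D-i$, and $y\xi=0$ by the choice of $D$.

We now compute the coefficient of $w'$ in $y\xi$. As $w'$ has depth $D-i$, only monomials $u$ of depth $D$ contribute, through terms of type (2) or, when $k=0$, of type (4). Suppose that a leading $u$ contributes a term of type (2). Then $u_{J^c}=w'$ and $J\ne\emptyset$. Since $u$ is no longer than $w$, the set $J$ picks out a single factor. This factor has depth $i$, so it is $x$, and $u=w$. There are $\mu$ such terms, and they have the same sign because $x$ is even if $\mu>1$. Their total contribution is
\begin{equation}\label{coef}
\pm\mu\,[y,x]v_w.
\end{equation}

In case (a) nothing else contributes, and \eqref{coef} is nonzero. In case (b) we have $[y,x]\in\bC^*L_0+\bC\cc_1$, so \eqref{coef} has degree $e+1$. Every other contribution has degree at most $e$: it is a scalar multiple of some $v_u$ with $u$ of depth $D$, or it lies in $(\bC L_0+\bC)v_u$ for such a $u$ that is not leading. In both cases $y\xi\ne0$, a contradiction.
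\end{proof}

If $M$ is simple and $V\ne0$, the map in the lemma is an isomorphism. We shall also use that if $\Ind V$ is simple, then so is $V$. Indeed, by the PBW theorem a nonzero proper submodule of $V$ induces a nonzero proper submodule of $\Ind V$.

\section{The Heisenberg-Clifford algebra and tensor products}

In this section $M$ is a smooth $\g$-module of central charge $(c,z)$ and level $\ell\ne0$. The operators \eqref{sug} act on $M$, and we put $x'=x-\bar x$ for $x\in\s$.

\begin{lemm}\label{comm}
\begin{enumerate}
\item[\rm(i)] The map $x\mapsto x'$ is a smooth representation of $\s$ that supercommutes with $\hc$. Thus $M$ is a module over the direct sum $\s'\oplus\hc$, where $\s'$ is a copy of $\s$. Its submodules are exactly the $\g$-submodules.
\item[\rm(ii)] Let $q\in\bN$, and let $v\in M$ be killed by all $B_j$ with $j>q$. Then $\bar A_jv\in U(\hc^{(-q)})v$ for $j\ge0$, and $\bar A_jv=0$ for $j>2q$.
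\end{enumerate}
\end{lemm}

\begin{proof}
The operator $\bar A_j$ is a sum of multiples of $B_j$ and of products $B_aB_b$ with $a\le b$ and $a+b=j$. Such a product kills $v$ unless $j-q\le a\le b\le q$. This gives (ii), and the smoothness in (i).

The operators $x$ and $\bar x$ have the same brackets with $\hc$. So $x'$ supercommutes with $\hc$, and hence with every $\bar y$. Therefore $[x,y]=[x',y']+[\bar x,\bar y]$ on $M$, that is, $[x',y']=[x,y]'$. Finally, an $\hc$-submodule is stable under $\bar x$, so it is stable under $x$ if and only if it is stable under $x'$.
\end{proof}

\begin{prop}\label{tensor}
If $M$ is simple and has a simple $\hc$-submodule $H$, then $M\cong U^{\g}\otimes H(z)^{\g}$ for a simple smooth $\s$-module $U$.
\end{prop}

\begin{proof}
Let $\Hom_{\hc}$ denote the span of the even and odd maps that supercommute with $\hc$. We first check that $\Hom_{\hc}(H,H)=\bC$. The operators $1-2\ell^{-1}F_{-r}F_r$, $r>0$, are commuting involutions. The one indexed by $r$ anticommutes with $F_{\pm r}$ and commutes with every other $B_j$. Their product $\sigma$ is defined on $H$ by smoothness. If $P$ is the parity operator of $H$, then $P\sigma$ is an even automorphism of $H$, hence a scalar. Every element of $\Hom_{\hc}(H,H)$ commutes with $\sigma$, hence with $P$. So it is even, and is a scalar.

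Let $\s$ act on $U=\Hom_{\hc}(H,M)$ by $x\cdot\varphi=x'\circ\varphi$. Since $x=x'+\bar x$ and $\varphi$ supercommutes with $\bar x$, the evaluation map
\[
U^{\g}\otimes H(z)^{\g}\longrightarrow M,\qquad \varphi\otimes h\longmapsto\varphi(h),
\]
is a $\g$-homomorphism. It is nonzero, hence onto. So $M$ is a sum, and therefore a direct sum, of simple $\hc$-submodules $\varphi_\lambda(H)$ with $\varphi_\lambda\in U$ even or odd. As $H$ is cyclic and $\Hom_{\hc}(H,H)=\bC$, the $\varphi_\lambda$ form a basis of $U$. Thus evaluation is bijective, and $U$ is simple because $M$ is. Finally, fix an even or odd $h\ne0$ in $H$. An element of $U$ is determined by its value at $h$, and $A_j'\varphi(h)=0$ for large $j$. So $U$ is smooth.
\end{proof}

\section{Simple smooth modules of nonzero level}

Let $M$ be a simple smooth $\g$-module of central charge $(c,z)$ and level $\ell\ne0$. We recall the invariants of \cite[Section 4]{LPXZ}.

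Apply to a nonzero vector a longest product of distinct $F_r$, $r>0$, that does not kill it. The result is killed by all $F_r$ with $r>0$, and by $H_i$ for large $i$. So there is a least $n_M\in\bN$ such that $\Ann_M\{H_i,F_r\mid i\ge n_M,\ r>0\}\ne0$. Put
\[
q=\max(n_M-1,0),\qquad M_0=\Ann_M\{B_j\mid j>q\}\ne0.
\]
Define an increasing chain of subspaces by
\[
Y_n=\begin{cases}
\Ann_{M_0}\{A'_j\mid j>n-1\},& n\ge1,\\
\Ann_{M_0}\{A'_j\mid j\ge n\},& -\infty\le n\le0.
\end{cases}
\]
By smoothness $Y_n\ne0$ for large $n$. Also $Y_{-2}=Y_{-\infty}=\Ann_{M_0}(\s')$, because the $A_j$ with $j\ge-2$ generate $\s$. Set
\[
r_M=\inf\{n\in\bZ\mid Y_n\ne0\},\qquad K_0=Y_{r_M},\qquad K=U(\hc)K_0.
\]
Then $K_0\ne0$, and either $r_M=-\infty$ or $r_M\ge-1$.

Give $\hc$ the $q$-grading. Its negative part is $\fn=\spn\{B_j\mid j<-q\}$, and its part of degree greater than $2\theta$ is spanned by the $B_j$ with $j>q$. Moreover $[B_j,B_{-j}]$ acts by a nonzero scalar for $j\neq0$. So Lemma \ref{key}(a), with $k=2\theta$, gives
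\begin{equation}\label{fock}
U(\hc)V\cong U(\fn)\otimes V
\end{equation}
whenever $V$ is an $\hc^{(-q)}$-submodule of an $\hc$-module of level $\ell$ and $B_jV=0$ for all $j>q$.

\begin{prop}\label{p-n}
If $n_M\le1$, then $M$ has a simple $\hc$-submodule.
\end{prop}

\begin{proof}
Here $q=0$. Take an even or odd $v\ne0$ in $M_0$. Since $H_0$ acts by a scalar, $\bC v$ is an $\hc^{(0)}$-submodule. By \eqref{fock}, the module $U(\hc)v$ and each of its nonzero quotients are free over $U(\fn)$ on the image of $v$. So $U(\hc)v$ is simple.
\end{proof}

\begin{prop}\label{p-infty}
If $r_M=-\infty$, then $K$ is a simple $\hc$-module and $M=K(z)^{\g}$.
\end{prop}

\begin{proof}
The algebra $\s'$ kills $K_0$, hence $K$. By Lemma \ref{comm}(i), every $\hc$-submodule of $K$ is a $\g$-submodule. So $K=M$ is simple over $\hc$, and each $x\in\s$ acts on it by $\bar x$.
\end{proof}

\begin{prop}\label{p-ind}
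If $r_M\ge2$, then $K_0$ is a simple smooth $\g^{(0,-q)}$-module and $M\cong\Ind_{\g^{(0,-q)}}^{\g}K_0$.
\end{prop}

\begin{proof}
Put $k=r_M-1\ge1$. The space $K_0$ is the annihilator in $M$ of the $A_j'$ with $j>k$ and the $B_j$ with $j>q$. These span an ideal of $\s'^{(0)}\oplus\hc^{(-q)}$, so $K_0$ is stable under this algebra. By Lemma \ref{comm}(ii), it is also a smooth $\g^{(0,-q)}$-module.

As in \cite[Lemma 4.3]{LPXZ}, the operator $L'_k$ is injective on $K_0$. Indeed, suppose that $0\ne v\in K_0$ and $L_k'v=0$. Then $v$ and $G'_{k-1/2}v$ lie in $M_0$ and are killed by all $A'_j$ with $j\ge k$, and $(G'_{k-1/2})^2v=L'_{2k-1}v=0$. So one of these two vectors is a nonzero element of $Y_k$, contrary to $k<r_M$.

By \eqref{fock} we have $K\cong U(\fn)\otimes K_0$, and $\s'^{(0)}$ acts through the second factor. Hence $A'_jK=0$ for $j>k$, and $L_k'$ is injective on $K$. For $i>0$, the bracket $[A_{k+i},A_{-i}]$ is $(k+2i)L_k$ or $2L_k$. So Lemma \ref{key}(a) applies to $\s'$ and $K$, and the multiplication map
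\begin{equation}\label{mult}
U(\s'^-)\otimes U(\fn)\otimes K_0\longrightarrow M
\end{equation}
is injective.

Now let $I=\Ind_{\g^{(0,-q)}}^{\g}K_0$, and let $\pi\colon I\to M$ be the natural surjection. The module $I$ is smooth, with the same central charge and level as $M$. So Lemma \ref{comm} applies to $I$, and $\pi$ commutes with $\s'$. By that lemma, $1\otimes K_0$ is stable under $\s'^{(0)}\oplus\hc^{(-q)}$ and generates $I$ over $\s'\oplus\hc$. Hence the multiplication map $U(\s'^-)\otimes U(\fn)\otimes K_0\to I$ is onto. Its composite with $\pi$ is the injective map \eqref{mult}, so $\pi$ is injective. Thus $I\cong M$, and $K_0$ is simple.
\end{proof}

\begin{prop}\label{p-hw}
If $r_M\le1$, then $M$ has a simple $\hc$-submodule.
\end{prop}

\begin{proof}
The space $W=\Ann_M(\s'^+)$ contains $Y_1\ne0$. It is a module over $\s'^{(0)}\oplus\hc$, and $L_0'$ is an endomorphism of this module. Suppose that $L_0'$ has no eigenvector in $W$. Then $M\cong U(\s'^-)\otimes W$ by Lemma \ref{key}(b), that is, the simple $(\s'\oplus\hc)$-module $M$ is induced from $W$. So $W$ is simple, and $L_0'$ is a scalar on $W$ by Schur's lemma, a contradiction.

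Therefore $H=\{w\in W\mid L_0'w=hw\}$ is nonzero for some $h\in\bC$, and it is an $\hc$-module. Let $N$ be a nonzero $\hc$-submodule of $H$. Then $M=U(\s'^-)N$ by simplicity. Since $A'_{-j}$ raises $L_0'$-eigenvalues by $j$, the $h$-eigenspace of $L_0'$ in $M$ is $N$. Hence $N=H$, and $H$ is simple.
\end{proof}

\begin{theo}\label{mainthm}
Let $M$ be a simple smooth $\g$-module of central charge $(c,z)$ and level $\ell\ne0$. Then
\[
M\cong\begin{cases}
K(z)^{\g},&\text{if } r_M=-\infty,\\
U^{\g}\otimes H(z)^{\g},&\text{if } r_M\in\{-1,0,1\}\text{ or } n_M\in\{0,1\},\\
\Ind_{\g^{(0,-(n_M-1))}}^{\g}K_0,&\text{otherwise.}
\end{cases}
\]
In the respective cases, $K$ and $H$ are simple smooth $\hc$-modules, $U$ is a simple smooth $\s$-module, and $K_0$ is a simple smooth $\g^{(0,-(n_M-1))}$-module.
\end{theo}

\begin{proof}
The first case is Proposition \ref{p-infty}. The second follows from Propositions \ref{p-n}, \ref{p-hw} and \ref{tensor}. In the third we have $r_M\ge2$ and $q=n_M-1\ge1$, so Proposition \ref{p-ind} applies.
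\end{proof}

\begin{rema}{\rm
In the third case, Lemma \ref{comm}(ii) shows that $K_0$ is killed by the ideal of $\g^{(0,-q)}$ spanned by the $B_j$ with $j>q$ and the $A_j$ with $j>\max(r_M-1,2q)$. The quotient is finite-dimensional and nonnegatively graded, with abelian part of degree zero. So $K_0$ is a simple module over a finite-dimensional solvable Lie superalgebra.}
\end{rema}

\section{Simple smooth modules of level zero}

At level zero, Lemma \ref{key} applies to $\g$ itself and gives \cite[Theorem 5.6]{LPXZ}.

\begin{theo}\label{MT}
Let $M$ be a simple smooth $\g$-module of central charge $(c,z)$ and level $0$ on which $H_0$ acts by $d$. Assume that $d+(n+1)z\ne0$ for all $n\in\bZ^*$. Then there are $t,q\in\bN$ and a simple $\g^{(0,-q)}$-module $V$ such that
\begin{itemize}
\item[\rm(i)] $B_jV=0$ for $j>t$, and $A_jV=0$ for $j>t+q$;
\item[\rm(ii)] $H_t$ is injective on $V$ if $t>0$;
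\item[\rm(iii)] $M\cong\Ind_{\g^{(0,-q)}}^{\g}V$.
\end{itemize}
\end{theo}

\begin{proof}
Let $t\in\bN$ be least with $\Ann_M\{B_j\mid j>t\}\neq0$. By smoothness there is $q\in\bN$ with
\[
V=\Ann_M\{B_j,A_{j+q}\mid j>t\}\ne0.
\]
Use the $q$-grading and put $k=t+\theta>0$. As $\cc_3$ acts by zero, $V=\Ann_M(\g_{>k})$. So $V$ is a module over $\g_{\ge0}=\g^{(0,-q)}$ satisfying (i). If $t>0$ and $H_tv=0$ for some $0\ne v\in V$, then $v$ or $F_{t-1/2}v$ is a nonzero vector killed by all $B_j$ with $j>t-1$. This contradicts the choice of $t$ and proves (ii).

For a basis vector $x=A_{-j}$ or $B_{-j}$ of $\g_{<0}$, take $y=B_{t+j}$ or $A_{t+j}$ respectively. Then $\deg x+\deg y=k$, and $[y,x]=\pm[A_m,B_{t-m}]$ for some $m\ne t$. The bracket $[A_m,B_{t-m}]$ acts on $V$ as follows:
\[
\begin{array}{c|cc}
 & m\in\bZ & m\in\bZ+\frac12\\ \hline
t>0 & (m-t)H_t & H_t\\
t=0 & m\,(d+(m+1)z) & d+(2m+1)z
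\end{array}
\]
Each of these operators is injective, by (ii) or by the assumption on $d$ and $z$. Lemma \ref{key}(a) now gives (iii), and $V$ is simple because $M$ is.
\end{proof}

\begin{thebibliography}{LPXZ}

\bibitem[A]{A} A. Astashkevich, On the structure of Verma modules over Virasoro and Neveu-Schwarz algebras, Comm. Math. Phys. 186 (1997), 531--562.

\bibitem[CLY]{CLY} H. Chen, Y. Liu, X. Yue, Simple restricted modules over the deformative Schr\"odinger-Virasoro algebra, arXiv:2607.01944.

\bibitem[KR]{KR} V. G. Kac, A. K. Raina, Bombay lectures on highest weight representations of infinite dimensional Lie algebras, World Scientific, 1987.

\bibitem[KT]{KT} V. G. Kac, I. T. Todorov, Superconformal current algebras and their unitary representations, Comm. Math. Phys. 102 (1985), 337--347.

\bibitem[LPX]{LPX} D. Liu, Y. Pei, L. Xia, Simple restricted modules for Neveu-Schwarz algebra, J. Algebra 546 (2020), 341--356.

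\bibitem[LPXZ]{LPXZ} D. Liu, Y. Pei, L. Xia, K. Zhao, Simple smooth modules over the superconformal current algebra, arXiv:2305.16662.

\bibitem[LZ]{LZ} R. L\"u, K. Zhao, Generalized oscillator representations of the twisted Heisenberg-Virasoro algebra, Algebr. Represent. Theory 23 (2020), 1417--1442.

\bibitem[MZ]{MZ} V. Mazorchuk, K. Zhao, Simple Virasoro modules which are locally finite over a positive part, Selecta Math. (N.S.) 20 (2014), 839--854.

\bibitem[TYZ]{TYZ} H. Tan, Y. Yao, K. Zhao, Simple restricted modules over the Heisenberg-Virasoro algebra as VOA modules, arXiv:2110.05714.

\bibitem[WY]{WY} J. Wang, X. Yue, Simple restricted modules over a new Lie superalgebra extended by the Ovsienko--Roger algebra, arXiv:2601.09277.

\bibitem[XL]{XL} Y. Xue, R. L\"u, Simple weight modules with finite-dimensional weight spaces over Witt superalgebras, J. Algebra 574 (2021), 92--116.

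\end{thebibliography}
\end{document}
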